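# The fractional Calderón problem for arbitrary nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Lin proved that partial exterior data for $(-\Delta)^su+a(x,u)=0$ determine $a(x,z)$ when $a$ is holomorphic in $z$, Hölder continuous in $x$, and satisfies $a(x,0)=0$ and $\partial_za(x,0)\ge0$. We show that partial Cauchy data determine every locally bounded Carathéodory nonlinearity on all of $\Omega\times\mathbb R$, for every bounded open set $\Omega$. No differentiability, sign, growth or well-posedness assumption is needed. The main tool is a Runge approximation theorem for the nonlinear equation. For dissipative nonlinearities, one line of inputs suffices. For large classes of nonsmooth, nonmonotone nonlinearities we also show that measurements at a single exterior point determine $a$ exactly up to an explicit gauge.

## 1. Introduction

### 1.1 Setting

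Let $n\ge1$, $0<s<1$ and $L=(-\Delta)^s$. Let $\Omega\subset\mathbb R^n$ be any nonempty bounded open set. Let $W_1,W_2$ be nonempty open subsets of $\Omega_e=\mathbb R^n\setminus\overline\Omega$, possibly disjoint. Functions are real valued, and $\|\cdot\|_r$ is the norm of $L^r=L^r(\Omega)$.

Let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. Its elements vanish a.e. outside $\Omega$. Put
$$\mathcal E(v,w)=\int_{\mathbb R^n}L^{1/2}v\,L^{1/2}w\,dx,\qquad \lambda_1=\inf_{0\ne v\in H}\frac{\mathcal E(v,v)}{\|v\|_2^2}>0 .$$
Let $X=H\cap L^\infty$, with norm $\|v\|_X=\mathcal E(v,v)^{1/2}+\|v\|_\infty$.

Call $a:\Omega\times\mathbb R\to\mathbb R$ **admissible** if it is measurable in $x$, continuous in $z$, and
$$M_a(R):=\sup\{|a(x,z)|:x\in\Omega,\ |z|\le R\}<\infty\quad\text{for every }R.$$
Identities between nonlinearities are understood for a.e. $x$ and all $z$ in the stated range.

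A **solution for $a$** is a function $u=f+v$, with *input* $f\in C_c^\infty(W_1)$ and *state* $v\in X$, such that
$$Lu+a(x,u)=0\quad\text{in }\mathcal D'(\Omega).\tag{1.1}$$
A given input may have no solution, or many. The measurements therefore form the partial Cauchy data set
$$\mathcal C_a=\{(f,Lu|_{W_2}):u=f+v\text{ is a solution for }a\}.$$
When the exterior problem is well posed, this is the graph of the partial Dirichlet-to-Neumann (DN) map.

### 1.2 Previous results

For $a=q(x)z$, uniqueness is due to Ghosh, Salo and Uhlmann [GSU], and with a single input to Ghosh, Rüland, Salo and Uhlmann [GRSU]. The strongest related results known to me are the following.

* **Analytic nonlinearities.** Lai and Lin [LL2, Theorem 1.1] recover $a$ from the partial DN map for small inputs. They assume that $\partial\Omega$ is $C^{1,1}$, that $z\mapsto a(\cdot,z)\in C^s(\overline\Omega)$ is holomorphic, that $a(x,0)=0$, and that $\partial_za(x,0)\ge0$. Lin and Liu [LinL] treat polynomials with finitely many measurements, and power series with infinitely many. Other structured nonlinearities are treated in [KW, LO, Lin].
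* **Differentiable nonlinearities.** Lai and Lin [LL1] assume $0\le\partial_za\le M$, further regularity and growth conditions, and $W_1=W_2$. They recover $a$ on the *reachable set* $\{(x,u(x)):u\text{ is a solution}\}$, which they do not identify.
* **One observation point.** Harrach and Lin [HL] recover a nonresonant linear potential from the values $Lu(x_0)$ at one exterior point. The potential must be continuous, or bounded with $s\ge1/4$.

### 1.3 New results

**Theorem 1 (global uniqueness).** *Let $a_1,a_2$ be admissible.*

*(a) If $\mathcal C_{a_1}\subset\mathcal C_{a_2}$, then $a_1=a_2$ on $\Omega\times\mathbb R$.*

*(b) Let $K\subset\Omega$ be compact and $m>0$. There is a bounded subset $B$ of a finite-dimensional subspace of $C_c^\infty(W_1)$, depending only on $n,s,\Omega,W_1,K,m$, with the following property. Suppose that $R>0$ and $M_{a_1}(3R)\le mR$. If $\mathcal C_{a_2}$ contains the Cauchy data of all solutions for $a_1$ with $f\in RB$ and $\|v\|_\infty\le3R$, then $a_1=a_2$ on $K\times[-R,R]$.*

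Part (a) uses large inputs, which is unavoidable without analyticity (Section 6). For small inputs, part (b) gives the following.

**Corollary 2 (small data).** *Let $a_1,a_2$ be admissible, with $|a_1(x,z)|\le M|z|$ for $|z|\le r_0$, where $M,r_0>0$. Let $\delta>0$ and let $\mathcal O$ be a neighbourhood of $0$ in $C_c^\infty(W_1)$. Suppose that $\mathcal C_{a_2}$ contains the Cauchy data of all solutions for $a_1$ with $f\in\mathcal O$ and $\|v\|_\infty<\delta$. Then $a_1=a_2$ in a neighbourhood of $\Omega\times\{0\}$. If both are real analytic in $z$, then $a_1=a_2$ on $\Omega\times\mathbb R$.*

This contains [LL2, Theorem 1.1]. Indeed, under the hypotheses of that theorem $\partial_za_1\ge-\lambda_1/2$ for small $|z|$. Small solutions are therefore unique, and they are the ones defining the DN map there. Corollary 2 removes the sign condition, the regularity in $x$ and the regularity of $\partial\Omega$. It also allows $0$ to be a Dirichlet eigenvalue of the linearized operator.

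The construction behind Theorem 1 also identifies the reachable set.

**Theorem 3 (nonlinear Runge approximation).** *Let $a$ be admissible. For every $g\in C_c^\infty(\Omega)$ and $\varepsilon>0$ there is a solution whose state satisfies $\|v-g\|_X\le\varepsilon$. For every $(x,z)\in\Omega\times\mathbb R$ there is a solution with $u(x)=z$.*

Next we reduce the data. Call $a$ **dissipative** if there are $\lambda\in[0,\lambda_1)$ and $C_0\ge0$ such that
$$\operatorname{sgn}(z)\,a(x,z)\ge-\lambda|z|-C_0.\tag{1.2}$$
This allows arbitrarily fast growth, and it does not imply uniqueness of solutions.

**Theorem 4 (one line of inputs).** *Let $a_1,a_2$ be admissible, with $a_1$ dissipative. Fix a nonzero $f_0\in C_c^\infty(W_1)$ with $f_0\ge0$. If $\mathcal C_{a_2}$ contains the Cauchy data of all solutions for $a_1$ with input in $\mathbb Rf_0$, then $a_1=a_2$ on $\Omega\times\mathbb R$.*

Now fix $x_0\in\Omega_e$. Since $Lu$ is smooth in $\Omega_e$, we can define the point data
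$$\mathcal P_a=\{(f,Lu(x_0)):u=f+v\text{ is a solution for }a\}.$$
Call $a$ **asymptotically nonresonant** if $a(x,z)=q_\infty(x)z+o(|z|)$ as $|z|\to\infty$, uniformly in $x$, where $q_\infty\in L^\infty$ and $0$ is not a Dirichlet eigenvalue of $L+q_\infty$.

**Theorem 5 (one observation point).** *Let $a_1,a_2$ be admissible, with $a_2$ dissipative or asymptotically nonresonant. Assume one of the following:*

*(i) $a_1$ and $a_2$ are continuous on $\Omega\times\mathbb R$;*

*(ii) there are $\lambda\in[0,\lambda_1)$ and $C_0\geq 0$ such that $a_2(x,z)-a_2(x,z')\ge-\lambda(z-z')-C_0$ whenever $z\ge z'$;*

*(iii) $s\ge1/4$ and $\Omega$ is a Lipschitz domain.*

*Then $\mathcal P_{a_1}\subset\mathcal P_{a_2}$ if and only if there is $\psi\in X$, with $L\psi|_\Omega\in L^\infty$, such that*
$$L\psi(x_0)=0,\qquad a_1(x,z)=a_2(x,z+\psi(x))+L\psi(x)\quad\text{on }\Omega\times\mathbb R.\tag{1.3}$$
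*In that case $\mathcal P_{a_1}=\mathcal P_{a_2}$. If, in addition, $a_1(\cdot,0)=0$ and the only solution for $a_2$ with zero input is $0$, then $a_1=a_2$.*

Condition (ii) holds for every sum of a nondecreasing and a bounded nonlinearity. The last condition on $a_2$ holds when $z\,a_2(x,z)\ge0$, as one sees by testing the equation with the solution. Thus one observation point determines every continuous admissible nonlinearity with $z\,a(x,z)\ge0$. For linear $a_j$, cases (i) and (iii) reduce to the single-point theorem of [HL]. Only case (iii) uses a result from that preprint.

### 1.4 Sources of the ideas

The passage from equal Cauchy data to equal solutions comes from [GRSU] and [LL2, Section 5]. Combining linear approximate controllability with a fixed point theorem is classical in control theory [N, FPZ].

The proof of Theorem 5 uses relaxed controls [W], the smoothing of a nonlinearity by rapid oscillation [ZS], and a transversality argument in the style of [Sm]. For the local equation, the analogous gauge appears in [JNS], and single-point measurements appear in [ST].

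## 2. Preliminaries

We use three published results.

**(A) Antilocality** [GSU, Theorem 1.2]. If $U\in H^t(\mathbb R^n)$ for some $t\in\mathbb R$, and $U=LU=0$ in a nonempty open set, then $U=0$.

**(B) Interior regularity** [RS, Theorem 1.1]. If $v\in L^\infty(\mathbb R^n)$ solves $Lv=h$ weakly in a ball, with $h$ bounded, then $v$ is continuous in that ball.

**(C) Continuation** [LS, Br]. Let $\mathcal B$ be a closed ball in a Banach space and let $I$ be a compact interval. Let $T:I\times\mathcal B\to\mathcal B$ be continuous with relatively compact range. Then $\{(t,y):T(t,y)=y\}$ contains a connected set that projects onto $I$.

We also use standard facts about $H$. It embeds compactly in $L^2$, and continuously in $L^r$ for some $r\in(2,\infty)$. For $v\in H$ and $k\ge0$, the function $\phi=(v-k)_+$ belongs to $H$ and satisfies $\mathcal E(\phi,\phi)\le\mathcal E(v,\phi)$.

Fix such an $r$, and fix $p\in[2,\infty)$ with $\gamma:=1-2/r-1/p>0$. Put $\theta=\gamma/(1+\gamma)$.

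For $h\in L^2$, define $Gh\in H$ by $\mathcal E(Gh,\phi)=\int_\Omega h\phi$ for all $\phi\in H$. The operator $G$ is symmetric and injective on $L^2$, and compact from $L^2$ to $H$. For $f\in C_c^\infty(W_1)$ put
$$Sf(x)=-Lf(x)=c_{n,s}\int\frac{f(y)}{|x-y|^{n+2s}}\,dy,\qquad x\in\Omega,$$
where $c_{n,s}>0$. Then $Sf\in L^\infty$, and (1.1) is equivalent to
$$v+G\,a(\cdot,v)=GSf.\tag{2.1}$$
By (B), states are continuous in $\Omega$.

**Lemma 6.** *(a) The operator $G:L^p\to X$ is compact.*

*(b) Let $h\in L^\infty$ and $v=Gh$. Suppose that $h\operatorname{sgn}v\le\lambda|v|+C_1$, where $0\le\lambda<\lambda_1$. Then $\|v\|_\infty$ is bounded in terms of $n,s,\Omega,\lambda,C_1$ only.*

*Proof.* Let $h\in L^p$, $v=Gh$ and $J=\|(h\operatorname{sgn}v)_+\|_p$. We first prove, by Stampacchia's truncation method, that
$$\|v\|_\infty\le CJ^{1-\theta}\|v\|_1^{\theta}.\tag{2.2}$$
If $J=0$, testing with $v$ gives $v=0$. Assume $J>0$. For $k\ge0$ put $\phi=(v-k)_+$, $\omega(k)=|\{v>k\}|$ and $y(k)=\|\phi\|_1$. Then
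$$\|\phi\|_r^2\le C\int h\phi\le CJ\|\phi\|_r\,\omega(k)^{1-1/r-1/p}.$$
Hence $y\le\|\phi\|_r\,\omega^{1-1/r}\le CJ\omega^{1+\gamma}$. The function $y$ is Lipschitz with $y'=-\omega$ a.e., so $(y^\theta)'\le-\theta(CJ)^{\theta-1}$ a.e. where $y>0$. Thus $y$ vanishes at $k=\theta^{-1}(CJ)^{1-\theta}y(0)^\theta$. The same argument for $-v$ proves (2.2).

(a) By (2.2), $G:L^p\to X$ is bounded. If $h_j\rightharpoonup0$ in $L^p$, then $Gh_j\to0$ in $H$, and by (2.2) also in $L^\infty$. Since $L^p$ is reflexive, $G$ is compact.

(b) Testing with $v$ gives $(\lambda_1-\lambda)\|v\|_2^2\le C_1\|v\|_1$, which bounds $\|v\|_1$. Then (2.2) gives $\|v\|_\infty\le C(\lambda\|v\|_\infty+C_1)^{1-\theta}$, which bounds $\|v\|_\infty$. ∎

The next lemma says that finitely many exterior inputs can imitate all interior sources at once.

**Lemma 7.** *For every $\eta>0$ there are a finite-dimensional space $E\subset C_c^\infty(W_1)$ and a bounded linear map $Q:L^p\to E$ such that $\|G-GSQ\|_{L^p\to X}\le\eta$.*

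*Proof.* First, the range of $S$ is dense in $L^p$. Suppose that $\mu\in L^{p'}$ annihilates it, and extend $\mu$ by zero. Then $\mu\in L^1(\mathbb R^n)\subset H^{-n}(\mathbb R^n)$, and $\mu=L\mu=0$ in $W_1$. By (A), $\mu=0$.

Let $P_j$ average a function over each intersection, of positive measure, of $\Omega$ with a dyadic cube of side $2^{-j}$. These operators are symmetric contractions of finite rank, and $P_j\to I$ strongly in $L^{p'}$. Hence $(I-P_j)h_j\rightharpoonup0$ for every bounded sequence $(h_j)$ in $L^p$. By Lemma 6(a), $\|G-GP_j\|_{L^p\to X}\to0$.

Fix $j$ for which this norm is at most $\eta/2$. Write $P_jh=\sum_i\alpha_i(h)e_i$, a finite sum with $\alpha_i\in(L^p)^*$ and $e_i\in L^p$. Choose $f_i\in C_c^\infty(W_1)$ with $Sf_i$ sufficiently close to $e_i$ in $L^p$, and put $Qh=\sum_i\alpha_i(h)f_i$. ∎

## 3. Nonlinear Runge approximation and global uniqueness

**Proposition 8.** *Let $g\in C_c^\infty(\Omega)$, $0<\varepsilon\le1$ and $m>0$. There is a bounded subset $B$ of a finite-dimensional subspace of $C_c^\infty(W_1)$ with the following property. For every admissible $a$ with $M_a(2\|g\|_\infty+1)\le m$, there is a connected set $\Gamma\subset[-2,2]\times X$, projecting onto $[-2,2]$, such that for each $(t,v)\in\Gamma$:*

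* *$\|v-tg\|_X\le\varepsilon$;*
* *$v$ is the state of a solution for $a$ with input in $B$.*

*Proof.* Put $A=|\Omega|^{1/p}(2\|Lg\|_\infty+m)$. Take $Q$ from Lemma 7 with $\eta=\varepsilon/A$, and let $B=\{Qh:\|h\|_p\le A\}$. These choices do not depend on $a$.

For $|t|\le2$ and $\|y\|_X\le\varepsilon$ define
$$h(t,y)=t\,Lg|_\Omega+a(\cdot,tg+y),\qquad T(t,y)=(GSQ-G)\,h(t,y).$$
By dominated convergence, $h$ is continuous into $L^p$. Also $\|h(t,y)\|_p\le A$. Therefore $T$ is continuous, has relatively compact range, and satisfies $\|T(t,y)\|_X\le\varepsilon$. By (C), there is a connected set of fixed points $(t,y)$ that projects onto $[-2,2]$.

At a fixed point put $v=tg+y$ and $f=Qh(t,y)\in B$. Since $G(Lg|_\Omega)=g$, the fixed point equation reads
$$y=GSf-tg-G\,a(\cdot,v).$$
This is (2.1). Let $\Gamma$ be the set of these pairs $(t,v)$. ∎

**Lemma 9.** *Let $K\subset\Omega$ be compact and $R>0$. Consider a family of solutions for $a_1$ whose states form a connected set $\Sigma\subset X$. Suppose that some state in $\Sigma$ is $\ge R$ on $K$, and another is $\le-R$ on $K$.*

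*(a) For each $x\in K$ we have $[-R,R]\subset\{v(x):v\in\Sigma\}$.*

*(b) If the Cauchy data of the family lie in $\mathcal C_{a_2}$, then $a_1=a_2$ on $K\times[-R,R]$.*

*Proof.* States are continuous in $\Omega$, so $v\mapsto v(x)$ is continuous on $\Sigma$. Its image is an interval, which proves (a).

For (b), let $f+v$ belong to the family, and let $f+v_2$ be a solution for $a_2$ with the same Cauchy data. Then $v-v_2$ and $L(v-v_2)$ vanish in $W_2$, so $v=v_2$ by (A). Subtracting the equations gives
$$a_1(x,v(x))=a_2(x,v(x))\quad\text{for a.e. }x\in\Omega.\tag{3.1}$$
Since $C(K)$ is separable, we can choose a countable set $\{v_j\}\subset\Sigma$ whose restrictions are uniformly dense in $\Sigma|_K$. Outside one null set, (3.1) holds for every $v_j$. For each remaining $x\in K$, the closure of $\{v_j(x)\}$ contains $[-R,R]$, by (a). Continuity in $z$ finishes the proof. ∎

**Proof of Theorem 1.** For (b), choose $g\in C_c^\infty(\Omega)$ with $0\le g\le1$ and $g=1$ on $K$. Let $B$ be given by Proposition 8 with $\varepsilon=1$.

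The nonlinearity $\tilde a(x,z)=R^{-1}a_1(x,Rz)$ satisfies $M_{\tilde a}(3)\le m$, so the proposition applies to it. Multiply the resulting solutions by $R$. This gives solutions for $a_1$ with inputs in $RB$, whose states form a connected set and satisfy $\|v-Rtg\|_\infty\le R$. In particular $\|v\|_\infty\le3R$. At $t=2$ we have $v\ge R$ on $K$, and at $t=-2$ we have $v\le-R$ on $K$. Lemma 9(b) proves (b).

For (a), apply (b) with $m=1+M_{a_1}(3R)/R$, for each $R\in\mathbb N$ and each $K$ in a countable exhaustion of $\Omega$. ∎

**Proof of Corollary 2.** Given $K$, take $B$ from Theorem 1(b) with $m=3M$. For small $R>0$ we have $3R<\min(r_0,\delta)$ and $RB\subset\mathcal O$. Then $M_{a_1}(3R)\le mR$, so $a_1=a_2$ on $K\times[-R,R]$. Exhausting $\Omega$ gives the first claim. The second follows from the identity theorem in $z$. ∎

**Proof of Theorem 3.** The first claim is Proposition 8 at $t=1$. For the second, take the family constructed in the proof of Theorem 1 with $a_1=a$, $K=\{x\}$, $R>|z|$ and $m=1+M_a(3R)/R$. Then apply Lemma 9(a). ∎

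**Remark (unknown domains and obstacles).** Suppose that $a_j$ is admissible on a bounded open set $\Omega_j$, that $W_1,W_2$ avoid $\overline{\Omega_1\cup\Omega_2}$, and that the two Cauchy data sets agree. By (A), the two problems have the same solutions. By Theorem 3, every $g\in C_c^\infty(\Omega_1)$ then vanishes a.e. outside $\Omega_2$, and conversely. Thus $|\Omega_1\triangle\Omega_2|=0$. The proof of Theorem 1, with $K\subset\Omega_1\cap\Omega_2$, gives $a_1=a_2$ on $(\Omega_1\cap\Omega_2)\times\mathbb R$. The choice $\Omega_j=\Omega\setminus\overline{D_j}$ is the obstacle problem of [LL2, Theorem 1.2].

## 4. Proof of Theorem 4

Fix a compact $K\subset\Omega$ and $R>0$. Choose $g\in C_c^\infty(\Omega)$ with $0\le g\le R$ and $g=R$ on $K$. Since $\inf_\Omega Sf_0>0$, we can choose $t_*>0$ with
$$t_*\inf_\Omega Sf_0\ge\|Lg\|_\infty+M_{a_1}(R)+C_0.$$

Let $v$ be any state for $a_1$ with input $t_*f_0$, and put $\phi=(g-v)_+$. Where $\phi>0$, either $0\le v\le R$, or $v<0$ and $|v|\le\phi$. In both cases (1.2) gives $a_1(x,v)\le M_{a_1}(R)+C_0+\lambda\phi$. Therefore
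$$\mathcal E(\phi,\phi)\le\int_\Omega\big(Lg+a_1(x,v)-t_*Sf_0\big)\phi\le\lambda\|\phi\|_2^2.$$
Hence $\phi=0$, so $v\ge R$ on $K$. The same argument for $-a_1(x,-z)$ shows that every state with input $-t_*f_0$ is $\le-R$ on $K$.

It remains to connect two such states. For $N>0$ let
$$a^N(x,z)=a_1\big(x,\max(-N,\min(z,N))\big).$$
This satisfies (1.2) with the same constants. By Lemma 6(b), the states for $a^N$ with inputs $tf_0$, $|t|\le t_*$, have an $L^\infty$ bound independent of $N$. Take $N$ larger than this bound. These states are then states for $a_1$, with the same inputs.

Since $a^N$ is bounded, the map $T(t,v)=G\big(tSf_0-a^N(\cdot,v)\big)$ is continuous on $[-t_*,t_*]\times X$ and has relatively compact range. Applying (C) on a large ball gives a connected set of fixed points that projects onto $[-t_*,t_*]$. Lemma 9(b) yields $a_1=a_2$ on $K\times[-R,R]$. Since $K$ and $R$ are arbitrary, the theorem follows. ∎

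## 5. Proof of Theorem 5

Put
$$\kappa(x)=c_{n,s}|x-x_0|^{-n-2s},\qquad \ell(v)=\int_\Omega\kappa v,\qquad Y=\{\psi\in L^\infty:\ell(\psi)=0\}.$$
For $v\in X$ we have $Lv(x_0)=-\ell(v)$.

Suppose that (1.3) holds. Then $f+v\mapsto f+v+\psi$ is a bijection from solutions for $a_1$ to solutions for $a_2$, and it preserves the point data. If also $a_1(\cdot,0)=0$, then $\psi$ is a solution for $a_2$ with zero input. This proves the "if" part and the last two assertions.

Assume from now on that $\mathcal P_{a_1}\subset\mathcal P_{a_2}$. Solutions with the same point data need not coincide, so we study their difference. Put
$$b(x,z,t)=a_2(x,z+t)-a_1(x,z),$$
and, for $g\in L^\infty$, consider the problem
$$\psi\in Y,\qquad \psi+G\,b(\cdot,g,\psi)=0.\tag{5.1}$$
The constraint $\ell(\psi)=0$ makes (5.1) overdetermined by one equation. We show that it is nevertheless solvable for every $g$, and remains solvable after averaging over $g$. Averaging makes the equation differentiable. A dimension count then forces the existence of a solution that does not depend on $g$.

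### Step 1. Compactness

For $R\ge1$, let $\mathcal K_R\subset Y$ be the $L^\infty$ closure of the set of all solutions of (5.1) with $\|g\|_\infty\le R+1$. We claim that $\mathcal K_R$ is compact. By (5.1) and Lemma 6(a), it suffices to bound these solutions in $L^\infty$.

Suppose that $a_2$ is dissipative. Where $|\psi|>R+1$, the functions $g+\psi$ and $\psi$ have the same sign. Elsewhere $|b(\cdot,g,\psi)|\le M_{a_2}(2R+2)+M_{a_1}(R+1)$. Hence
$$-b(\cdot,g,\psi)\operatorname{sgn}\psi\le\lambda|\psi|+C_R,$$
and Lemma 6(b) gives the bound.

Suppose that $a_2$ is asymptotically nonresonant. The operator $I+Gq_\infty$ on $L^\infty$ is an injective compact perturbation of the identity, so it is invertible. Therefore, for every $\varepsilon>0$,
$$\|\psi\|_\infty\le C\|b(\cdot,g,\psi)-q_\infty\psi\|_\infty\le C\varepsilon\|\psi\|_\infty+C_{\varepsilon,R}.$$
Taking $\varepsilon$ small gives the bound.

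### Step 2. Solvability for every bounded $g$

Let $\|g\|_\infty\le R$. Choose $g_j\in C_c^\infty(\Omega)$ with $|g_j|\le R$ and $g_j\to g$ a.e. By Theorem 3 there are solutions $f_j+v_j$ for $a_1$ with $\|v_j-g_j\|_\infty\le1/j$.

By hypothesis, there are solutions $f_j+v_j+\psi_j$ for $a_2$ with $\ell(\psi_j)=0$. Subtracting the two equations (2.1) shows that $\psi_j$ solves (5.1) with $v_j$ in place of $g$. Thus $\psi_j\in\mathcal K_R$, and a subsequence converges in $L^\infty$. By dominated convergence, its limit lies in $\mathcal K_R$ and solves (5.1) for $g$.

### Step 3. Averaging

Let $\rho:\Omega\times[-R,R]\to[0,\infty)$ be measurable in $x$, continuous in $z$ and positive for $|z|<R$, with $\int\rho(x,z)\,dz=1$ for every $x$. We claim that some $\psi\in\mathcal K_R$ satisfies
$$\psi+G\int_{-R}^R b(\cdot,z,\psi)\,\rho(\cdot,z)\,dz=0.\tag{5.2}$$

Let $\tau_j(x)$ be the fractional part of $j$ times the first coordinate of $x$. If $F$ is bounded on $\Omega\times[0,1]$, measurable in $x$ and continuous in $\tau$, then
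$$F(\cdot,\tau_j)\rightharpoonup\int_0^1F(\cdot,\tau)\,d\tau\quad\text{weakly in }L^p.\tag{5.3}$$
For products $F_1(x)F_2(\tau)$, this is the Riemann–Lebesgue lemma for periodic functions. For general $F$, let $F_k$ be the piecewise linear interpolant in $\tau$ with mesh $1/k$. It is a finite sum of products, and $\sup_\tau|F-F_k|\to0$ in $L^p$ by dominated convergence. This proves (5.3).

Let $\zeta(x,\cdot):[0,1]\to[-R,R]$ be the inverse of $z\mapsto\int_{-R}^z\rho(x,y)\,dy$. It is measurable in $x$ and continuous in $\tau$. Put $g_j(x)=\zeta(x,\tau_j(x))$.

By Step 2, (5.1) has a solution $\psi_j\in\mathcal K_R$ for $g_j$. Along a subsequence, $\psi_j\to\psi$ in $L^\infty$. For each $x$, the function $a_2(x,\cdot)$ is uniformly continuous on bounded intervals. Hence $b(\cdot,g_j,\psi_j)-b(\cdot,g_j,\psi)\to0$ boundedly and a.e. Applying (5.3) to $F(x,\tau)=b(x,\zeta(x,\tau),\psi(x))$, we obtain
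$$b(\cdot,g_j,\psi_j)\rightharpoonup\int_{-R}^R b(\cdot,z,\psi)\rho(\cdot,z)\,dz\quad\text{in }L^p.$$
Lemma 6(a) now gives (5.2).

### Step 4. The linearized averaged equation

For $\sigma\in C_c^\infty(\mathbb R)$ and $\psi\in L^\infty$ define
$$A_\sigma(\psi)(x)=\int b(x,z,\psi(x))\sigma(z)\,dz=\int a_2(x,y)\,\sigma(y-\psi(x))\,dy-\int a_1(x,z)\sigma(z)\,dz.$$
The first two derivatives of $t\mapsto\int a_2(x,y)\sigma(y-t)\,dy$ are bounded, uniformly for $x\in\Omega$ and $t$ in bounded sets. Hence $A_\sigma:L^\infty\to L^\infty$ is of class $C^1$.

Let $\varrho(z)=c\exp(-1/(1-z^2))$ for $|z|<1$, extended by zero and normalized to have integral $1$. Put $\rho_0(z)=R^{-1}\varrho(z/R)$. In case (ii), take $R$ so large that $\lambda+C_0\rho_0(0)<\lambda_1$. Define
$$Z=\{\psi\in\mathcal K_R:\psi+GA_{\rho_0}(\psi)=0\},\qquad \mathcal D_0=\Big\{\sigma\in C_c^\infty((-R,R)):\int\sigma=0\Big\}.$$
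The set $Z$ is compact, and it is nonempty by Step 3. The derivative of $A_{\rho_0}$ at $\psi$ is multiplication by
$$q(x)=-\int a_2(x,z+\psi(x))\,\rho_0'(z)\,dz,\qquad q\in L^\infty.$$

**Claim.** *Let $\psi\in Z$ and $\sigma\in\mathcal D_0$, and suppose that $\beta:=A_\sigma(\psi)\ne0$ in $L^\infty$. Define $D:Y\to L^\infty$ by $D\phi=\phi+G(q\phi)$. Then*
$$DY+G(\beta L^\infty)=L^\infty.\tag{5.4}$$

*Proof.* The operator $Gq$ is compact and $Y$ has codimension one, so $D$ is Fredholm of index $-1$. The same holds for its extension $D_2:Y_2\to L^2$, where $Y_2=\{\phi\in L^2:\ell(\phi)=0\}$. Since $\ker D\subset\ker D_2$, we have $\operatorname{codim}DY\le\operatorname{codim}D_2Y_2$.

The orthogonal complement of $D_2Y_2$ in $L^2$ embeds in the annihilator of $DY$ in $(L^\infty)^*$. By the inequality of dimensions, it is the whole annihilator.

The left side of (5.4) is closed, since it contains a closed subspace of finite codimension. If (5.4) fails, there is therefore a nonzero $\mu\in L^2$ orthogonal to both $D_2Y_2$ and $G(\beta L^\infty)$. Put $w=G\mu$, a nonzero element of $H$. By symmetry of $G$, we have $\beta w=0$ and $\mu+qw\perp Y_2$. Thus, for some $c\in\mathbb R$,
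$$Lw+qw=c\kappa\ \text{ in }\Omega,\qquad w=0\ \text{ a.e. on }\{\beta\ne0\}.\tag{5.5}$$
We derive a contradiction in each of the three cases.

*Case (i).* By (B), $\psi$ is continuous in $\Omega$. Hence $\beta$ is continuous, and $\{\beta\ne0\}$ is a nonempty open set. Since $L\delta_{x_0}=-\kappa$ in $\Omega$, the distribution $U=w+c\delta_{x_0}\in H^{-n}(\mathbb R^n)$ satisfies $U=LU=0$ on this set. By (A), $U=0$, so $w=0$.

*Case (ii).* The function $\rho_0$ is even and nonincreasing on $[0,R]$. Therefore
$$q=\int_0^R\big[a_2(\cdot,\psi+z)-a_2(\cdot,\psi-z)\big]\,|\rho_0'(z)|\,dz\ \ge\ -\lambda-C_0\rho_0(0)>-\lambda_1.$$
So $L+q$ is coercive on $H$. If $c=0$, this gives $w=0$.

Otherwise normalize $c=1$, and let $0\le\chi\in C_c^\infty(\Omega)$. Since $\inf_\Omega\kappa>0$, we have $(L+q)(\varepsilon\chi-w)\le0$ in $\Omega$ for small $\varepsilon>0$. Testing with $(\varepsilon\chi-w)_+$ gives $w\ge\varepsilon\chi$. (This barrier is also used in [HL].) Hence $w>0$ a.e. in $\Omega$, contradicting (5.5).

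*Case (iii).* We use [HL, Corollary 3.4], an extension of [GRSU, Theorem 3] to exterior measures. For the measure $c\delta_{x_0}$ it states the following. If $\Omega$ is a bounded Lipschitz domain, $s\ge1/4$, $q\in L^\infty$, and $w\in H$ solves $Lw+qw=c\kappa$ in $\Omega$ and vanishes on a subset of $\Omega$ of positive measure, then $w=0$. This applies to (5.5), and the Claim is proved. ∎

### Step 5. The dimension count

We show that *some $\psi\in Z$ satisfies $A_\sigma(\psi)=0$ for all $\sigma\in\mathcal D_0$.*

Suppose not. Then at each $\psi\in Z$, (5.4) holds for some $\sigma\in\mathcal D_0$. Since $DY$ has finite codimension, finitely many functions $G(\eta A_\sigma(\psi))$, with $\eta$ bounded and measurable, span $L^\infty$ together with $DY$.

Surjectivity is an open condition on bounded operators, and $Z$ is compact. We can therefore choose finitely many pairs $(\eta_i,\sigma_i)$, $1\le i\le N$, such that the $C^1$ map
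$$\Phi:Y\times\mathbb R^N\to L^\infty,\qquad \Phi(\psi,t)=\psi+G\Big[A_{\rho_0}(\psi)+\sum_{i=1}^Nt_i\eta_iA_{\sigma_i}(\psi)\Big]$$
has surjective derivative at every point of $Z\times\{0\}$.

At every point, $\Phi'$ is a compact perturbation of the map $(\phi,t)\mapsto\phi$ from $Y\times\mathbb R^N$ to $L^\infty$. It is therefore Fredholm of index $N-1$. Let $\mathcal U$ be the open set where $\Phi'$ is surjective. By the implicit function theorem, $\mathcal M=\mathcal U\cap\Phi^{-1}(0)$ is a $C^1$ manifold of dimension $N-1$.

The compact sets
$$Z_\varepsilon=\{(\psi,t):\psi\in\mathcal K_R,\ |t|\le\varepsilon,\ \Phi(\psi,t)=0\}$$
decrease to $Z\times\{0\}\subset\mathcal U$ as $\varepsilon\downarrow0$. Hence $Z_\varepsilon\subset\mathcal M$ for some $\varepsilon>0$. Finitely many charts of $\mathcal M$ cover $Z_\varepsilon$, so its projection to $\mathbb R^N$ has Lebesgue measure zero.

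On the other hand, each $\sigma_i$ has integral zero and compact support in $(-R,R)$. For all small $t$, the function
$$\rho_t(x,z)=\rho_0(z)+\sum_{i=1}^Nt_i\eta_i(x)\sigma_i(z)$$
therefore satisfies the hypotheses of Step 3. By (5.2), the projection of $Z_\varepsilon$ contains a neighbourhood of $0$ in $\mathbb R^N$. This is a contradiction.

### Step 6. Conclusion

For each large integer $R$, let $\psi_R\in Z$ be given by Step 5. Take $\sigma$ to be the difference of two mollifiers, centred at a rational $z\in(-R,R)$ and at $0$, and let their widths tend to zero along a sequence. Using continuity in $z$, we obtain
$$b(x,z,\psi_R(x))=b(x,0,\psi_R(x))\quad\text{for a.e. }x\text{ and all }|z|\le R.$$
Hence $A_{\rho_0}(\psi_R)=b(\cdot,0,\psi_R)$. So $\psi_R$ solves (5.1) with $g=0$, and it lies in the fixed compact set $\mathcal K_1$.

Let $\psi$ be the $L^\infty$ limit of a subsequence as $R\to\infty$. Then $\ell(\psi)=0$ and $\psi=-G\,b(\cdot,0,\psi)\in X$. For a.e. $x$ and all $z\in\mathbb R$,
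$$a_2(x,z+\psi(x))-a_1(x,z)=b(x,0,\psi(x))=-L\psi(x).$$
This is (1.3). ∎

## 6. Sharpness

**Large inputs are needed in Theorem 1(a).** Let $a_1=0$. Let $a_2(z)\not\equiv0$ be smooth, nondecreasing and zero on $[-1,1]$. By monotonicity, solutions of both problems are unique. If $\sup|f|\le1$, the maximum principle gives $|GSf|\le1$, so $f+GSf$ solves both problems. Small inputs therefore cannot distinguish $a_1$ from $a_2$.

**Theorem 1(a) fails for the classical Laplacian.** By the Keller–Osserman estimate, every solution of $-\Delta u+u^3=0$ satisfies $|u(x)|\le C/\operatorname{dist}(x,\partial\Omega)$. Take a nonzero $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$, and take $N$ large. The nondecreasing nonlinearities $z^3$ and $z^3+\chi(x)(z-N)_+^3$ then have the same solutions. This is why local results such as [IS] are stated on the reachable set. Theorem 3 shows that the obstruction disappears for every $s<1$.

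**The gauge in Theorem 5 survives the normalization $a_j(\cdot,0)=0$.** Let $n\ge2$ and let $\Omega$ be a ball. Choose a hyperplane through its centre and $x_0$. Let $\psi\in X$ be a Dirichlet eigenfunction, $L\psi=\nu\psi$ in $\Omega$, that is odd under reflection in this hyperplane. Then $L\psi(x_0)=0$.

Choose $a_2\in C_c^\infty(\mathbb R)$ with $a_2(z)=-\nu z$ for $|z|\le\|\psi\|_\infty$, and put
$$a_1(x,z)=a_2(z+\psi(x))+\nu\psi(x).$$
Both nonlinearities are bounded and vanish at $z=0$, and $\mathcal P_{a_1}=\mathcal P_{a_2}$. For large $z$, however, $a_1=\nu\psi\not\equiv0$ while $a_2=0$.
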